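\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fin{\mathfrak i}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\fv{\mathfrak v}
\def\fz{\mathfrak z}
\def\sltwo{\mathfrak{sl}_2}
\def\VV{{\mathcal V}}
\def\OO{{\mathcal O}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\wt{\widetilde}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

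\begin{document}
\title[Heights and catenarity beyond the solvable case]
{Heights and catenarity in enveloping algebras \\ beyond the solvable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Gabber and Tauvel describe the chains of prime ideals in the enveloping algebra of a solvable Lie algebra. We solve the corresponding problems for all finite dimensional complex Lie algebras $\g=\fs\ltimes\fr$ with Levi factor $\fs\cong\sltwo$ and arbitrary radical $\fr$. Their enveloping algebras are iterated Ore extensions whose spectra are not normally separated. We determine the drop in Gelfand--Kirillov dimension between any two adjacent prime ideals of $U(\g)$ and give a formula for the height of every prime ideal. We then prove that $U(\g)$ is catenary if and only if $[\fs,\fr]$ is an ideal of $\g$.
\end{abstract}
\maketitle

\section{Introduction}

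Gabber \cite{Ga} proved that the enveloping algebra of a finite dimensional solvable Lie algebra is catenary: all saturated chains between two given prime ideals have the same length. By an earlier theorem of Tauvel \cite{T}, the height of a prime ideal in such an algebra is its Gelfand--Kirillov codimension. These results have served as the model for the study of chains of primes in iterated Ore extensions. Goodearl and Lenagan \cite{GLen} axiomatized Gabber's argument, Yakimov \cite{Y} applied it to all multiparameter quantum Schubert cell algebras, and Goodearl and Launois \cite{GLa} applied it to all quantum nilpotent algebras. In each case the essential step is normal separation: for primes $P\subsetneq Q$, the ideal $Q/P$ contains a nonzero normal element. Some hypothesis is needed, as the non-catenary Ore extensions of Bell and Sigurdsson \cite{BS} show.

For enveloping algebras, normal separation is lost as soon as a Levi factor is present. The first case is that of the Lie algebras $\g=\fs\ltimes\fr$ with $\fs\cong\sltwo$ and $\fr$ solvable. They have solvable subalgebras of codimension one, so $U(\g)$ is still an iterated Ore extension. Bavula and Lu computed $\Spec U(\g)$ for several of them, including $\sltwo\ltimes\C^2$ and the Euclidean and Schr\"odinger algebras \cite{BL1,BL2,BL3}. We know of no earlier result on heights or catenarity that allows an arbitrary radical.

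Here we settle both questions for this whole class, over $\C$. The radical need not be nilpotent or algebraic. Theorem \ref{t:adj} shows that the Gelfand--Kirillov dimensions of two adjacent prime factors differ by one, with a single type of exception, which is inherited from the finite dimensional representations of $\sltwo$. From this we derive in Theorem \ref{t:height} the height formula
\[
\height P+\GKdim U(\g)/P=\dim\g-\ep(P).
\]
Here $\ep(P)=1$ if $U(\g)/P$ and the image of $U(\fr)$ in it have the same Gelfand--Kirillov dimension, and $\ep(P)=0$ otherwise. Theorem \ref{t:cat} is the classification
\[
U(\g)\text{ is catenary}\quad\Longleftrightarrow\quad[\fs,\fr]\text{ is an ideal of }\g .
\]
Thus $U(\sltwo\ltimes V)$ is catenary for every finite dimensional module $V$. On the other hand, the enveloping algebra of the Schr\"odinger algebra is not catenary, although those of its Levi factor and its radical are.

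The proof replaces normal elements by pairs of commuting elements $x,y$ which span the two dimensional $\sltwo$-module. We produce such pairs, after a finite extension, from covariants of unstable binary forms. This is a rank one case of an idea of Bogomolov \cite{Bo}. Blowing up the ideal $(x,y)$ moves the problem to a Borel subalgebra, where Mathieu's theorem \cite{M} translates it into geometry. The geometric input is Proposition \ref{p:div}, which is valid for all Lie algebras. It extends to certain singular varieties the familiar fact that a generically symplectic Poisson manifold can degenerate only along a divisor. Its proof rests on the nonvanishing of the Jacobian of a system of parameters modulo these parameters, in the spirit of Scheja and Storch \cite{SS}.

We do not obtain a classification for Levi factors of higher rank. There the role of $(x,y)$ passes to ideals that need not be complete intersections, and the Levi factor itself can obstruct catenarity, as one sees from the primitive spectrum of $U(\mathfrak{sl}_4)$, cf. \cite{BJ}.

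\section{Enveloping algebras, their prime ideals, and the Dixmier map}

\subsection{}\label{2.1}
Unless stated otherwise, Lie algebras are finite dimensional over $\C$, and Gelfand--Kirillov dimension is taken over $\C$. For an ideal $I$ of $U(\fl)$ put $d(I)=\GKdim U(\fl)/I$. Primes $P\subsetneq Q$ are \emph{adjacent} if no prime lies strictly between them. An \emph{$\fl$-semi-invariant} is a nonzero eigenvector for $\ad\fl$. We use the following facts freely, see \cite[Ch.~3]{D} and \cite{KL}.

\begin{itemize}
\item If $P$ is prime and $P\subsetneq I$, then $d(I)\le d(P)-1$.
\item Let $\fl'$ be an ideal of $\fl$. Primes of $U(\fl)$ contract to primes of $U(\fl')$. If $p$ is an $\fl$-stable prime of $U(\fl')$, then $pU(\fl)$ is a prime contracting to $p$, and $d(pU(\fl))=d(p)+\dim\fl/\fl'$.
\item If an ideal is stable under a derivation or a connected algebraic group of automorphisms, then so are the primes minimal over it.
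\item Let $A$ be a prime factor of $U(\fl)$, and let $w\in A$ be non-nilpotent with $\ad w$ locally nilpotent. Then $w$ is regular, its powers form an Ore set, and the localization satisfies $\GKdim A_w=\GKdim A$.
\end{itemize}

The next result is the homological part of Gabber's theorem, combined with the principal ideal theorem. It does not require solvability.

\begin{theorem}[Gabber \cite{Ga}, see also {\cite[\S1]{GLen}}]\label{t:gabber}
Let $P$ be a prime of $U(\fl)$ and let $w$ be a nonzero normal element of $U(\fl)/P$. If $Q/P$ is a prime minimal over $w$, then $d(Q)=d(P)-1$.
\end{theorem}

\subsection{}
Let $\fl$ be solvable. All primes of $U(\fl)$ are then completely prime \cite[3.7.2]{D}. Mathieu \cite{M} proved that the Dixmier map is a homeomorphism from the space of orbits of the algebraic adjoint group in $\fl^*$ onto the primitive spectrum. As $U(\fl)$ is a Jacobson ring, this can be stated for primes. For a character $\chi$ of $\fl$, let $\tau_\chi$ be the automorphism of $U(\fl)$ given by $a\mapsto a+\chi(a)$, $a\in\fl$.

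\begin{theorem}[{\cite{M}, \cite[Ch.~6]{D}, \cite{T}}]\label{t:dix}
For solvable $\fl$ there is an order anti-isomorphism $p\mapsto\VV(p)$ from $\Spec U(\fl)$ onto the set of closed irreducible subsets of $\fl^*$ stable under the algebraic adjoint group. It has the following properties.

\emph{(a)} It is equivariant for automorphisms of $\fl$. Moreover, $p$ is $\tau_\chi$-stable if and only if $\VV(p)+\chi=\VV(p)$.

\emph{(b)} If $p$ is an intersection of primes $p_i$, then $\bigcup\VV(p_i)$ is dense in $\VV(p)$.

\emph{(c)} If $\fl'$ is an ideal of $\fl$, then $\VV(p\cap U(\fl'))$ is the closure of the image of $\VV(p)$ in $(\fl')^*$.

\emph{(d)} $\dim\VV(p)=d(p)$.
\end{theorem}

Part (d) is a restatement of Tauvel's formula, since by Lie's theorem saturated chains of stable irreducible subvarieties descend in steps of codimension one.

\subsection{}
From now on $\g=\fs\ltimes\fr$ is a Lie algebra with radical $\fr$ and Levi factor $\fs=\sltwo$, with standard basis $e,h,f$. We write $U=U(\g)$ and $S=SL_2(\C)$. The results below will also be applied to auxiliary Lie algebras of this type.

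The ideal $[\g,\fr]$ acts nilpotently on every finite dimensional $\g$-module. Hence, in a locally finite $\g$-module, the space of $\fr$-eigenvectors of any given weight is $\fs$-stable.

\section{The fibers of $\Spec U(\g)$ over $\Spec U(\fr)$}

\subsection{}\label{3.1}
Fix an $\fs$-stable prime $p$ of $U(\fr)$. Let $B=U(\fr)/p$, let $D$ be its division ring of fractions, and let $K$ be the center of $D$. Two $\fr$-semi-invariants of $B$ of the same weight differ by a factor in $K$. Therefore
\begin{equation}\label{semi}
[\fs,w]\subseteq Kw\quad\text{for every $\fr$-semi-invariant }w\in B .
\end{equation}

The smash product $\Lambda=D\#U(\fs)$ is the Ore localization of $U/pU=B\#U(\fs)$ at $B\setminus\{0\}$. Its primes correspond to the primes $P$ of $U$ \emph{over} $p$, that is, with $P\cap U(\fr)=p$. Filter $\Lambda$ by the degree in $\fs$. Then $\gr\Lambda=D\otimes_K\Sym(\fs_K)$, where $\fs_K=K\otimes\fs$. Since $D$ is central simple over $K$,
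\[
\gr(P\Lambda)=D\otimes_K\sigma(P)
\]
for a homogeneous ideal $\sigma(P)$ of $\Sym(\fs_K)$. Let $m(P)\in\{0,1,2,3\}$ be the dimension of its zero set over the algebraic closure of $K$.

The space $\fs_K$ acts on $D$ by derivations. Let $\fin\subseteq\fs_K$ be the $K$-subspace of elements acting by inner derivations. It is stable under the diagonal action of $\fs$ on $K\otimes\fs$. As its elements annihilate $K$, it is a Lie subalgebra over $K$. We call $p$ \emph{split} if $\fin=\fs_K$.

Parts (a) and (c) of the following theorem are in essence special cases of Passman's description of primes in enveloping rings \cite{P}. We include proofs because we need the statements about symbols.

\begin{theorem}\label{t:fiber}
Let $P$ be a prime of $U$ over $p$.

\emph{(a)} The ideal $\sigma(P)$ is generated by $\sigma(P)\cap\Sym(\fin)$. In particular, $m(P)\ge1$ if $p$ is not split.

\emph{(b)} We have $d(P)=d(p)+m(P)$. There is a subalgebra $\fs'\subseteq\fs$ of dimension $m(P)$ such that $B\#U(\fs')$ embeds in $U/P$.

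\emph{(c)} If $p$ is split, then $\Lambda\cong D\otimes_KU(\fs_K)$ as filtered algebras. The primes over $p$ then correspond to the zero ideal of $U(\fs_K)$, the ideals generated by irreducible polynomials in the Casimir element, and the annihilators of the finite dimensional simple modules. They have $m=3,2,0$ respectively, and each prime of the third kind contains one of the second kind.
\end{theorem}

\begin{proof}
(a) Let $\phi\in\sigma(P)_n$ be the symbol of $v=\sum v_\alpha\xi^\alpha\in P\Lambda$, where $\xi_1,\xi_2,\xi_3$ is a basis of $\fs$ and $v_\alpha\in D$. For $b\in D$ the element $[v,b]$ has degree less than $n$, and so
\[
\sum_i[\xi_i,b]\otimes\partial_i\phi+\sum_{|\alpha|=n-1}[v_\alpha,b]\otimes\xi^\alpha\in D\otimes_K\sigma(P)_{n-1}.
\]
Apply a $K$-linear form $\psi$ on $\Sym^{n-1}(\fs_K)$ which vanishes on $\sigma(P)_{n-1}$. We find that $\sum\psi(\partial_i\phi)\xi_i\in\fin$. Hence $\sigma(P)$ is stable under the directional derivatives along $\fin^\perp$, which implies (a).

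(b) Put $A=U/P$ and $m=m(P)$. If $m=3$, then $P=pU$ and the claim is clear.

If $m=2$, choose a Borel subalgebra $\fs'$ such that the zero set of $\sigma(P)$ projects dominantly along the line $(\fs')^\perp$. This is possible, since a two dimensional irreducible cone fails to do so only if it is a plane containing that line. Then $\sigma(P)\cap\Sym(\fs'_K)=0$, so $B\#U(\fs')$ embeds in $A$. Thus $d(p)+2\le d(P)<d(pU)=d(p)+3$.

If $m\le1$, the zero set is the origin or a finite union of lines. Choose $\fs'$ of dimension $m$ such that $(\fs')^\perp$ meets it only in the origin. Again $A'=B\#U(\fs')$ embeds in $A$, and now $\Lambda/P\Lambda=D\,U(\fs')U_n(\fs)$ for some term $U_n(\fs)$ of the standard filtration. The set of $b\in B$ with $bU_{n+1}(\fs)\subseteq A'U_n(\fs)$ in $A$ is therefore a nonzero two-sided ideal. By Lie's theorem it contains an $\fr$-semi-invariant $w$. By \eqref{semi}, $\ad w$ is locally nilpotent on $A$. We have $A_w=A'_wU_n(\fs)$, a finitely generated $A'_w$-module. So $\GKdim A=\GKdim A'=d(p)+m$.

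(c) Choose a linear map $\mu\colon\fs\to D$ such that $\xi-\mu(\xi)$ centralizes $D$ for all $\xi$. Its failure to be a Lie homomorphism is a $2$-cocycle with values in the trivial module $K$. By Whitehead's lemma we may assume that $\mu$ is a homomorphism. The elements $\xi-\mu(\xi)$ then generate the factor $U(\fs_K)$. The rest is the well known description of $\Spec U(\sltwo(K))$.
\end{proof}

\subsection{}
We record two consequences for use in Section \ref{s:cat}.

\begin{lemma}\label{l:split}
\emph{(a)} If $p$ is split, then every $\fr$-semi-invariant of $B$ is $\fs$-invariant.

\emph{(b)} Suppose that $[\fs,\fr]$ is an ideal of $\g$. If $m(P)=0$, then $[\fs,\fr]\subseteq P$, and $P\cap U(\fs)$ has finite codimension in $U(\fs)$.
\end{lemma}

\begin{proof}
(a) Here $\fs$ acts trivially on $K$. By \eqref{semi}, $Kw$ is a one dimensional representation of $\fs_K$, hence trivial.

(b) By Theorem \ref{t:fiber}(a), $p$ is split. The image of $[\fs,\fr]$ in $B$ is a finite dimensional $\g$-module without nonzero $\fs$-invariants. By (a) and Lie's theorem it is zero. So we may take $\mu=0$ above, and Theorem \ref{t:fiber}(c) gives the claim.
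\end{proof}

\section{Dimensions of adjacent prime factors of $U(\g)$}

\subsection{}
The following theorem is the main technical result of the paper.

\begin{theorem}\label{t:adj}
Let $P\subsetneq Q$ be adjacent primes of $U$. Then $d(P)-d(Q)=1$, unless $P$ and $Q$ lie over the same split prime of $U(\fr)$ and $m(Q)=0$. In that case $m(P)=2$ and $d(P)-d(Q)=2$.
\end{theorem}

In \S\S\ref{4.2}--\ref{4.4} we treat the case where $Q$, but not $P$, contains an ideal of $\g$ isomorphic to the standard $\fs$-module. The reduction to this case is prepared in \S\ref{4.5} and carried out in \S\ref{4.6}.

\subsection{}\label{4.2}
We begin with the geometric statement.

\begin{proposition}\label{p:div}
Let $\fl$ be any Lie algebra, $G$ its algebraic adjoint group, and $\fa=\C x\oplus\C y$ an ideal of $\fl$ contained in $[\fl,\fl]$. Let $Z'\subset Z$ be closed irreducible $G$-stable subsets of $\fl^*$ with
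\[
Z'\subseteq\fa^\perp,\qquad Z\not\subseteq\fa^\perp,\qquad\dim Z'=\dim Z-2 .
\]
Then $Z'$ lies in a $G$-stable irreducible divisor of $Z$.
\end{proposition}

\begin{proof}
Assume the contrary. Then $Z'$ is a component of $Z\cap\fa^\perp$. In the normalization of $Z$, choose a component $Z''$ of the preimage of $Z'$ which dominates $Z'$. It is $G$-stable and lies in no $G$-stable divisor. Its local ring $\OO$ is normal of dimension two, is preserved by $G$ and its Lie algebra, and has $x,y$ as a system of parameters.

\emph{Step 1: the field $L=\C(Z)^{[G,G]}$ is contained in $\OO$.} The connected commutative group $G/[G,G]$ acts on a model of $L$. By a theorem of Rosenlicht on solvable groups, this model has a stable affine open subset, cf. \cite{PV}. So $L$ is the fraction field of a subalgebra $L_0$ on which $G$ acts rationally. The polar divisor of a finite dimensional $G$-submodule of $L_0$ is $G$-stable, whence $L_0\subseteq\OO$. If $L_0$ met the maximal ideal of $\OO$ nontrivially, the intersection would contain a $G$-eigenvector. Its divisor of zeros would be $G$-stable and contain $Z''$. Thus all nonzero elements of $L_0$ are units of $\OO$.

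\emph{Step 2: a generator of the canonical module.} The Poisson bracket defines a skew form $\langle\,,\rangle$ on $\Omega_{\C(Z)/\C}$, say of rank $2\rho$. Its kernel consists of the forms annihilated by the vector fields from $\fl$. The Lie algebra of $[G,G]$ is $\ad[\fl,\fl]$, and the forms annihilated by it are spanned by $\Omega_{L/\C}$. Since $\fl$ preserves $L$, the kernel is spanned by an $L$-subspace of $\Omega_{L/\C}$. Let $\beta$ generate the top exterior power of that subspace. Define a nonzero top degree form $\nu$ by
\begin{equation}\label{vol}
\beta\wedge\theta_1\wedge\dots\wedge\theta_{2\rho}=\Pf(\langle\theta_i,\theta_j\rangle)\,\nu,\qquad\theta_i\in\Omega_{\C(Z)/\C}.
\end{equation}
Each $g\in G$ multiplies $\beta$, and hence $\nu$, by an element of $L^\times\subseteq\OO^\times$. So $G$ permutes the finitely many components of the divisor of $\nu$ that contain $Z''$. Being connected, it stabilizes each of them, so there are none. Hence $\nu$ generates the module $\omega$ of top forms that are regular at all height one primes of $\OO$.

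\emph{Step 3: a Jacobian in $(x,y)\omega$.} Choose $z_1,\dots,z_k\in L$ such that $\beta\wedge dz_1\wedge\dots\wedge dz_k$ is a nonzero top form of $L$. Then choose $z_{k+1},\dots,z_{2\rho-2}\in\fl$ whose residues form a transcendence basis of the residue field of $\OO$ over $L$. The count is right because $\deg\beta=\dim Z-2\rho$.

All brackets among $x$, $y$ and the $z_i$ lie in $\OO$, since $\fl$ preserves $\OO$ and $\{L,L\}\subseteq L$. Moreover $\{x,\fl\}\subseteq\fa$ and $\{x,L\}=0$. Expanding the Pfaffian in \eqref{vol} along the row of $x$ gives
\[
\beta\wedge dz_1\wedge\dots\wedge dz_{2\rho-2}\wedge dx\wedge dy\in(x,y)\omega .
\]
The field $F=L(z_{k+1},\dots,z_{2\rho-2})$ is contained in $\OO$, and $\OO$ is the local ring of a closed point on a normal surface over $F$. The form preceding $dx\wedge dy$ above is a nonzero top form of $F$. Therefore
\begin{equation}\label{jac}
dx\wedge dy\in(x,y)\,\omega_{\OO/F}.
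\end{equation}

\emph{Step 4: the trace.} Let $T$ be the integral closure of $F[x,y]$ in $\C(Z)$. By Zariski's main theorem $\OO$ is a localization of $T$. As a normal ring of dimension two, $T$ is Cohen--Macaulay, hence projective over $F[x,y]$. Its canonical module is $\Hom_{F[x,y]}(T,F[x,y])$, and $dx\wedge dy$ corresponds to the trace. Reducing modulo $(x,y)$ and localizing, we obtain
\[
\omega_{\OO/F}/(x,y)\omega_{\OO/F}=\Hom_F(\OO/(x,y),F),
\]
where $dx\wedge dy$ becomes the trace of the finite $F$-algebra $\OO/(x,y)$. This trace is nonzero on $1$, since the characteristic is zero. This contradicts \eqref{jac}.
\end{proof}

\subsection{}\label{4.3}
In this subsection and the next, $\fa=\C x\oplus\C y\subseteq\fr$ is an ideal of $\g$ with
\[
[e,y]=x,\quad[f,x]=y,\quad[h,x]=x,\quad[h,y]=-y,\quad[e,x]=[f,y]=0 .
\]
Then $\fr$ acts on $\fa$ by a character $\la$, and $\fa$ is abelian. Let $\fb=\C e\oplus\C h\oplus\fr$. It is solvable, $\C x$ is an ideal of $\fb$, and $\fb$ acts on $\fa/\C x$ by a character $\chi$.

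Consider the Rees algebra
\[
\wt U=U[t,x',y']\subset U[t^{\pm1}],\qquad x'=xt^{-1},\quad y'=yt^{-1},
\]
graded by $\deg t=-1$. Its degree zero part is $U$. It is a factor of the enveloping algebra of $(\g\ltimes\fa')\times\C t$, where $\fa'=\C x'\oplus\C y'$. In $\wt U_{y'}$ the element $u=x'/y'$ commutes with $\fr$, and
\begin{equation}\label{eta}
[e,u]=-u^2,\qquad[h,u]=2u,\qquad[f,u]=1 .
\end{equation}
Both $\ad u$ and $\ad f$ are locally nilpotent. Hence $\wt U_{y'}=A_1\otimes T$, where $A_1$ is the Weyl algebra on $u,f$ and $T$ is its centralizer.

The centralizer $\C[u]\otimes T$ of $u$ is generated by $\fr$, $u$, $y'^{\pm1}$, $e+u^2f$ and $h-2uf$. Modulo $u$, the last two elements have the same brackets with each other and with $\fr$ as $e$ and $h$ do, while $x=uy$ vanishes. The PBW theorem thus gives
\begin{equation}\label{weyl}
\wt U_{y'}\cong A_1\otimes U(\fb/\C x)[y'^{\pm1};\tau_{-\chi}].
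\end{equation}

Call a prime $\fp$ of $U(\fb)$ \emph{admissible} if it contains $x$ and is $\tau_\chi$-stable. Equivalently, $x$ vanishes on $\VV(\fp)$ and $\VV(\fp)+\C\chi=\VV(\fp)$. An ideal stable under a nonzero power of $\tau_\chi$ is stable under all $\tau_{c\chi}$, because $\tau_{c\chi}(v)$ is polynomial in $c$. So by \eqref{weyl}, the graded primes of $\wt U$ not containing $y'$ are in order preserving bijection with the admissible primes.

Let $C(\fp)$ be the factor of $\wt U$ corresponding to $\fp$, and let $I(\fp)$ be the kernel of $U\to C(\fp)$. By \eqref{weyl}, $C(\fp)$ is a domain and
\begin{equation}\label{dimC}
\GKdim C(\fp)=d(\fp)+3 .
\end{equation}
In particular $I(\fp)$ is completely prime. The element $t=y/y'$ vanishes in $C(\fp)$ if and only if $y\in\fp$. If it does not vanish, then $C(\fp)_t=(U/I(\fp))[t^{\pm1}]$. This yields:

\begin{lemma}\label{l:open}
The map $\fp\mapsto I(\fp)$ is a bijection from the admissible primes not containing $y$ onto the primes of $U$ not containing $\fa$. The latter are completely prime, and for them $d(I(\fp))=d(\fp)+2$.
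\end{lemma}

The dimension estimate persists for $y\in\fp$, apart from one obvious exception.

\begin{lemma}\label{l:dich}
Let $\fp$ be admissible and put $q=I(\fp)\cap U(\fr)$. Then $q=\bigcap_{g\in S}g(\fp\cap U(\fr))$. Moreover, either $d(I(\fp))\ge d(\fp)+2$, or $\fp=qU(\fb)$ and $I(\fp)=qU$.
\end{lemma}

\begin{proof}
The isomorphism \eqref{weyl} sends $v\in U(\fr)$ to $\sum_j u^j\otimes(\ad f)^j(v)/j!$. So $q$ is the intersection of the translates of $\fp\cap U(\fr)$ under $\exp(\C f)$. This ideal $\fp\cap U(\fr)$ is stable under $e$ and $h$, and the big cell is dense in $S$. The first claim follows.

For the second we may assume that $y\in\fp$. Write $I=I(\fp)$. Then $C=C(\fp)$ is the factor of $U(\g\ltimes\fa')$ by a prime $J$. Let $B_0\subseteq B_1$ be the images of $U(\fr)$ and $U(\fr\ltimes\fa')$ in $C$, and put $m=m(J)$. By Theorem \ref{t:fiber}(b) and \eqref{dimC},
\[
d(\fp)+3=\GKdim B_1+m,\qquad d(I)\ge d(q)+m .
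\]
The inequality holds because an embedding of $B_1\#U(\fs')$ in $C$ restricts to an embedding of $B_0\#U(\fs')$ in $U/I$.

The elements $x',y'$ normalize $B_0$. So $B_1$ is a factor of a skew polynomial domain $B_0\otimes\C[x',y']$ of dimension $d(q)+2$. If it is a proper factor, then $\GKdim B_1\le d(q)+1$, and $d(I)\ge d(\fp)+2$ follows.

Assume now that $B_1=B_0\otimes\C[x',y']$. Then $d(\fp)=d(q)+m-1$, and the powers of $u$ are linearly independent over $B_0$. Let $v\in I/qU\subseteq B_0\#U(\fs)$ have degree $n$ and symbol $\phi(e,h,f)$. Apply $(\ad u)^n$ to the relation $v=0$ in $C_{y'}$. By \eqref{eta} we get $\phi(-u^2,2u,1)=0$, so $\phi$ is divisible by $\kappa=h^2+4ef$. Thus $\sigma(I)\subseteq(\kappa)$ and $m(I)\ge2$. This settles the case $m\le1$.

Suppose that $I\ne qU$. Since $\kappa$ is a nondegenerate quadratic form, no nonzero multiple of it is a polynomial in two linear forms. By Theorem \ref{t:fiber}(a), $q$ is split, and by part (c), $\sigma(I)$ contains a power of $\kappa$. So does $\sigma(J)$. But $\fs$ acts nontrivially on the central element $u$ of the division ring of $B_1$. Hence, by Theorem \ref{t:fiber}(a), the zero set of $\sigma(J)$ is stable under translation along some line. It is therefore a proper closed subset of the cone $\kappa=0$, and $m\le1$.

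So $m\ge2$ forces $I=qU$. If $m=2$, then $d(I)=d(q)+3=d(\fp)+2$. If $m=3$, then $d(\fp)=d(qU(\fb))$, and so $\fp=qU(\fb)$.
\end{proof}

\subsection{}\label{4.4}
Let $G$ be the algebraic adjoint group of $\g$, and let $H\subset G$ be the algebraic hull of $\ad\fb$. Then $H$ is the stabilizer of the line $\C x$, and $G/H\cong\mathbb P^1$ is a single $S$-orbit. Let $\pi\colon\g^*\to\fb^*$ be the restriction map. For admissible $\fp$ put
\[
\wt Z(\fp)=G\times_H\pi^{-1}\VV(\fp),\qquad Z(\fp)=G\cdot\pi^{-1}\VV(\fp)\subseteq\g^* .
\]
The variety $\wt Z(\fp)$ is irreducible of dimension $d(\fp)+2$, and it maps properly onto the closed set $Z(\fp)$. Lemma \ref{l:dich} and Theorem \ref{t:dix} show that
\begin{equation}\label{proj}
\VV(I(\fp)\cap U(\fr))\text{ is the closure of the image of $Z(\fp)$ in }\fr^* .
\end{equation}
If $\fp=qU(\fb)$ with $q$ stable under $\fs$, then $\VV(\fp)$ and $Z(\fp)$ are the full preimages of $\VV(q)$. In that case $Z(\fp)=\pi^{-1}\VV(\fp)$ has dimension $d(\fp)+1$.

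\begin{proposition}\label{p:pair}
If $P\subsetneq Q$ are adjacent primes with $\fa\not\subseteq P$ and $\fa\subseteq Q$, then $d(P)-d(Q)=1$.
\end{proposition}

\begin{proof}
Write $P=I(\fp)$ as in Lemma \ref{l:open}, so that $d(P)=d(\fp)+2$. The algebra $C(\fp)/(t)$ is nonnegatively graded with degree zero part $U/(P+\fa U)$. It therefore maps onto $U/Q$. Choose a minimal prime of it inside the kernel.

This prime is graded, and by Theorem \ref{t:gabber} its factor has dimension $d(P)$. It does not contain $y'$, for otherwise it would contain $\fa'$, and its factor would be a proper factor of $U/P$. It thus corresponds to an admissible $\fp_1\supset\fp$ with $y\in\fp_1$ and $d(\fp_1)=d(\fp)-1$. We have $P\subsetneq I(\fp_1)\subseteq Q$, so $I(\fp_1)=Q$. By Lemma \ref{l:dich} we are done unless
\[
\fp_1=qU(\fb),\qquad Q=qU,\qquad d(Q)=d(P)-2,
\]
where $q=Q\cap U(\fr)$. We assume this and construct a prime strictly between $P$ and $Q$.

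Put $Z=Z(\fp)$ and $Z'=Z(\fp_1)=\pi^{-1}\VV(\fp_1)$. The map $\wt Z(\fp)\to Z$ is injective over the nonempty open set $Z\setminus\fa^\perp$, because the kernel of a nonzero form on $\fa$ determines a point of $G/H$. Hence $\dim Z=d(P)$, and $Z'\subseteq\fa^\perp$ has codimension two in $Z$. Proposition \ref{p:div} provides a $G$-stable irreducible divisor $Z_2\supset Z'$. It is the image of a $G$-stable irreducible divisor $G\times_H\Delta$ of $\wt Z(\fp)$.

We claim that $\Delta$ is stable under translation by $\pi^{-1}(\C\chi)$. If $y$ vanishes on $\Delta$, then $\Delta$ is a component of $\pi^{-1}\VV(\fp)\cap\{y=0\}$, which is stable under these translations. Otherwise, note that $\exp(\ad\fa)\subseteq H$. The orbit under this group of a form $\ell$ with $\ell(x)=0$ and $\ell(y)\ne0$ is $\ell+\pi^{-1}(\C\chi)$. Such forms are dense in $\Delta$, and the claim follows.

Thus $\Delta=\pi^{-1}\VV(\fp_2)$ for an admissible $\fp_2\supset\fp$ with $d(\fp_2)=d(\fp)-1$. Since $\dim Z(\fp_2)=d(\fp_2)+2$, the exception in Lemma \ref{l:dich} does not occur for $\fp_2$. So
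\begin{equation}\label{mid}
d(I(\fp_2))\ge d(P)-1>d(Q).
\end{equation}
Also $I(\fp_2)\supsetneq P$. This is clear if $y\in\fp_2$, and otherwise follows from Lemma \ref{l:open}.

It remains to show that $I(\fp_2)\subseteq Q$. As $Z'$ is $G$-stable and contained in $G\cdot\Delta$,
\[
Z'=G\cdot(\Delta\cap Z')=G\cdot\pi^{-1}\big(\VV(\fp_2)\cap\VV(\fp_1)\big).
\]
Hence some component of $\VV(\fp_2)\cap\VV(\fp_1)$ has the form $\VV(\fp_3)$ with $\fp_3$ admissible and $Z(\fp_3)=Z'$. By \eqref{proj}, $I(\fp_3)$ lies over $q$. Furthermore $d(\fp_3)+2\ge\dim Z'=d(qU)$. So both alternatives of Lemma \ref{l:dich} give $I(\fp_3)=qU=Q$. Therefore $P\subsetneq I(\fp_2)\subseteq Q$, and \eqref{mid} contradicts adjacency.
\end{proof}

\subsection{}\label{4.5}
We return to a general $\g=\fs\ltimes\fr$. The next two lemmas produce a pair $x,y$, up to extracting roots.

\begin{lemma}\label{l:comm}
Let $P\subsetneq Q$ be primes of $U$ that do not lie over the same split prime. Then $Q/P$ contains a simple $\fs$-submodule $W$ whose elements commute with each other and on which $\fr$ acts by a character.
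\end{lemma}

\begin{proof}
Let $p=P\cap U(\fr)$ and $A=U/P$, and use the notation of \S\ref{3.1}. If $Q/P$ meets $B$ nontrivially, it contains an $\fr$-semi-invariant $w\in B$. By \eqref{semi} we can take $W$ inside $Kw\cap Q/P$.

Otherwise $Q$ lies over $p$, which is not split. By Theorem \ref{t:fiber}(a), $\dim_K\fin$ is $1$ or $2$, since $\sigma(P)\neq\sigma(Q)$. Let $M$ be the first nonzero term of the filtration induced on $Q\Lambda/P\Lambda$. It is $\g$-stable. It centralizes $K$, because taking the commutator with an element of $K$ lowers the degree. Clearing denominators gives $M\cap A\ne0$. So $M\cap A$ contains a simple $\fs$-module $W_0$ on which $\fr$ acts by a character.

We claim that $KW_0$ contains an $\fs$-stable $K$-line. Suppose first that $\fin=K\zeta$. Then $\sigma(Q)$ is generated by a power of $\zeta$, and $\sigma(P)$ by a higher power or by $0$. So $M$ is one dimensional as a left $D$-space. Two $\fr$-semi-invariants of the same weight in $M$ then differ by a factor in $K$, and $KW_0$ is itself a line.

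If $\dim_K\fin=2$, then $[\fin,\fin]=K\zeta$ is an $\fs$-stable line spanned by a nilpotent element. The subspaces $\zeta^j(K\otimes W_0)$ form an $\fs$-stable complete flag in $K\otimes W_0$. The smallest of them with nonzero image in $KW_0$ maps onto the required line.

Let $Kw$ be this line. The left ideal $\{b\in B\mid bw\in A\}$ is nonzero and $\ad\fr$-stable, so it contains an $\fr$-semi-invariant $b$. By \eqref{semi}, $Kbw$ is $\fs$-stable. Its elements commute with each other, as $bw$ centralizes $K$. Take for $W$ a simple submodule of $Kbw\cap A\subseteq Q/P$.
\end{proof}

Let $S$ act on $\C[x,y]$ in the standard way, and let $\C[x,y]^{(N)}$ be the $N$-th Veronese subalgebra.

\begin{lemma}\label{l:cov}
Let $R=\bigoplus_{n\ge0}R_n$ be a commutative graded domain with an action of $S$, generated over $R_0=\C$ by a simple module $R_1$. Assume that $R_n^S=0$ for all $n>0$. Then for some $n,N\ge1$ there is an $S$-equivariant homomorphism $\C[x,y]^{(N)}\to R$ which embeds the forms of degree $N$ in $R_n$.
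\end{lemma}

\begin{proof}
View $\Spec R$ as a nonzero cone of binary forms of some degree $k$. Let $\Sigma_a$ be the closed cone of forms divisible by the $a$-th power of a linear form, and take $a$ maximal with $\Spec R\subseteq\Sigma_a$. By Hilbert's description of nullforms, $2a>k$.

Let $\wt\Sigma$ be the variety of pairs $(\phi,[\ell])$ with $\phi=\ell^a\phi_1$. The projective morphism $\wt\Sigma\to\Sigma_a$ is bijective and immersive over $\Sigma_a\setminus\Sigma_{a+1}$, hence an isomorphism there. Identify linear forms with vectors by the invariant skew form, and set
\[
\Psi(\phi,[\ell])=\phi_1(\ell)\,\ell^{2a-k}.
\]
This is independent of the scaling of $\ell$. It defines an equivariant morphism from $\wt\Sigma$ to the cone of $(2a-k)$-th powers, which is linear in $\phi$ and vanishes exactly over $\Sigma_{a+1}$.

The coordinates of $\Psi$ therefore lie in the radical of the conductor of the finite extension $\C[\Sigma_a]\subseteq\C[\wt\Sigma]$. For large $n$, all monomials of degree $n$ in them lie in $\C[\Sigma_a]$. Restricting to $\Spec R\not\subseteq\Sigma_{a+1}$ gives the homomorphism, with $N=n(2a-k)$.
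\end{proof}

\subsection{}\label{4.6}
\begin{proof}[Proof of Theorem \ref{t:adj}]
If $P$ and $Q$ lie over the same split prime, apply Theorem \ref{t:fiber}. Otherwise let $A=U/P$, and take $W\subseteq Q/P$ as in Lemma \ref{l:comm}, of $\fr$-weight $\la$. Since $A$ is a prime factor of $U(\g\ltimes W)$, the subalgebra generated by $W$ is a domain. So the external direct sum $R=\bigoplus_nW^n$ is a graded domain.

If $W^n$ contains a nonzero $S$-invariant for some $n>0$, this is a normal element of $A$ in $Q/P$, and Theorem \ref{t:gabber} applies. Otherwise Lemma \ref{l:cov} gives a homomorphism
\[
\theta\colon\C[x,y]^{(N)}\to A
\]
which embeds the forms of degree $N$ in $W^n\subseteq Q/P$. It is $\g$-equivariant if we let $\fr$ act on $\fa=\C x\oplus\C y$ by $n\la/N$. The element $\theta(y^N)$ is regular by \S\ref{2.1}.

Let $U^+=U(\g\ltimes\fa)=\C[x,y]\#U$, graded by the degree in $x,y$ modulo $N$. The map $\theta$ extends to a surjection $U^+_0=\C[x,y]^{(N)}\#U\to A$. Let $P_0$ be its kernel.

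We claim that $P_0$ is the degree zero part of a graded ideal of $U^+$. The localization $U^+_y$ is the direct sum of the spaces $y^jE$, $0\le j<N$, where $E=(U^+_0)_{y^N}$. For $v\in E$, the element $y^jvy^{-j}$ depends polynomially on $j$. The ideal $P_0E$ is stable under conjugation by the powers of $y^N$, hence under conjugation by $y$. So $\bigoplus_j y^jP_0E$ is an ideal, and its intersection with $U^+$ proves the claim.

Take a graded ideal maximal among those with degree zero part $P_0$. It is graded-prime, so it is the intersection of one orbit of primes under the group of $N$-th roots of unity. Each of these primes meets $U^+_0$ in $P_0$. The prime $Q^+=QU^++\fa U^+$, with factor $U/Q$, contains $P_0$ and all components of nonzero degree. It therefore contains one prime $P^+$ of the orbit. Since $\theta(y^N)\ne0$, we have $\fa\not\subseteq P^+$.

For every prime $P'\supseteq P^+$, the algebra $U^+/P'$ is a finitely generated module over the image of $U$, so $d(P')=d(P'\cap U)$. Moreover $P'\cap U$ is prime. This is clear if $\fa\subseteq P'$, and otherwise $P'$ is completely prime by Lemma \ref{l:open}. If $P^+\subseteq P'\subseteq Q^+$, then $P'\cap U$ equals $P$ or $Q$, and comparing dimensions gives $P'=P^+$ or $P'=Q^+$. Thus $P^+$ and $Q^+$ are adjacent. Proposition \ref{p:pair} for $\g\ltimes\fa$ yields $d(P)-d(Q)=d(P^+)-d(Q^+)=1$.
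\end{proof}

\section{The height formula and catenarity of $U(\g)$}\label{s:cat}

\subsection{}
For a prime $P$ of $U$, set $\ep(P)=1$ if $d(P)=d(P\cap U(\fr))$, and $\ep(P)=0$ otherwise. By Theorem \ref{t:fiber}(b), $\ep(P)=1$ means that $m(P)=0$. Put $\delta(P)=d(P)+\ep(P)$. We call an adjacent pair $P\subsetneq Q$ \emph{degenerate} if $\ep(P)=1$ and $\ep(Q)=0$.

\begin{lemma}\label{l:delta}
For adjacent primes $P\subsetneq Q$ we have $\delta(P)-\delta(Q)=1$, unless the pair is degenerate. In that case the difference is $2$, and $P\cap U(\fr)\ne Q\cap U(\fr)$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the contractions to $U(\fr)$. If $p=q$ is not split, then $\ep(P)=\ep(Q)=0$, and Theorem \ref{t:adj} applies. If $p=q$ is split, then $(m(P),m(Q))$ is $(3,2)$ or $(2,0)$, and the difference is $1$. If $p\ne q$, then $d(Q)=d(P)-1$. Here $\ep(P)=0$ implies $d(Q)\ge d(p)>d(q)$, so that $\ep(Q)=0$. The lemma follows.
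\end{proof}

\begin{theorem}\label{t:height}
Let $\g$ be a finite dimensional complex Lie algebra with Levi factor $\sltwo$. For every prime ideal $P$ of $U(\g)$,
\[
\height P+\GKdim U(\g)/P=\dim\g-\ep(P).
\]
\end{theorem}

\begin{proof}
We have $\delta(0)=\dim\g$. By Lemma \ref{l:delta}, $\height P\le\dim\g-\delta(P)$, and it suffices to find a saturated chain from $0$ to $P$ without degenerate pairs.

Take a maximal chain $0=p_0\subsetneq\dots\subsetneq p_k=P\cap U(\fr)$ of $\fs$-stable primes of $U(\fr)$. Refine $p_0U\subset\dots\subset p_kU\subseteq P$ to a saturated chain. A degenerate pair $P'\subsetneq P''$ in it would satisfy $p_iU\subseteq P'\subsetneq P''\subseteq p_{i+1}U$ for some $i$, with $P'$ over $p_i$. Then $p_i$ is split, because $m(P')=0$.

By Lemma \ref{l:split}(a), $p_{i+1}/p_i$ contains an $\fs$-invariant $\fr$-semi-invariant. The primes minimal over it are $\fs$-stable, so $p_{i+1}/p_i$ is one of them. Theorem \ref{t:gabber} gives $d(p_iU)-d(p_{i+1}U)=1$. Hence $P'=p_iU$, contrary to $m(P')=0$.
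\end{proof}

\subsection{}
We can now state the classification. Note that $\fr=\fr^\fs\oplus[\fs,\fr]$ and that the invariants $\fr^\fs$ normalize $[\fs,\fr]$. So $[\fs,\fr]$ is an ideal of $\g$ as soon as it is a subalgebra.

\begin{theorem}\label{t:cat}
Let $\g=\fs\ltimes\fr$ be a finite dimensional complex Lie algebra with Levi factor $\fs\cong\sltwo$ and radical $\fr$. Then $U(\g)$ is catenary if and only if $[\fs,\fr]$ is an ideal of $\g$. In that case $\ep(P)=1$ if and only if $P\cap U(\fs)$ has finite codimension in $U(\fs)$.
\end{theorem}

Degenerate pairs will come from oscillator representations whose central character tends to zero. The following lemma is an equivariant form of Kirillov's inductive construction.

\begin{lemma}\label{l:osc}
Let $\fv$ be a nilpotent Lie algebra on which $\fs$ acts by derivations, with $\fv^\fs=\C z$ for a central element $z\ne0$. There is an $(\fs\ltimes\fv)$-module $M$, torsion free over $\C[z]$, such that $zM\ne M$ and such that $M(z)=\C(z)\otimes_{\C[z]}M$ is a simple $\C(z)\otimes\fv$-module with endomorphism ring $\C(z)$.
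\end{lemma}

\begin{proof}
We use induction on $\dim\fv$. If $\fv=\C z$, take $M=\C[z]$. If the center is larger than $\C z$, factor out an $\fs$-stable complement to $\C z$ in it. So assume that the center is $\C z\ne\fv$. Write the second center as $\C z\oplus W$, with $W\ne0$ stable under $\fs$.

Suppose that $W$ has a nonzero $\fs$-stable abelian subspace $W_0$, and let $\fv'$ be its centralizer in $\fv$. The bracket pairs $W_0$ perfectly with $\fv/\fv'$. Take a module $M'$ for $\fv'/W_0$, and induce it from $\fs\ltimes\fv'$ to $\fs\ltimes\fv$. As a $\C[z]$-module, $M=\Sym(\fv/\fv')\otimes M'$, and $W_0$ acts by $z$ times the partial derivatives on the first factor. So $M'(z)$ is the joint kernel of $W_0$ in $M(z)$, and it meets every nonzero submodule. The required properties pass from $M'$ to $M$.

Otherwise the bracket is a symplectic form on $W$, and $\fv$ is the direct sum of $W$ and its centralizer $\mathfrak c$. The second center of $\mathfrak c$ lies in that of $\fv$, so it equals $\C z$. Hence $\mathfrak c=\C z$, and $\fv$ is a Heisenberg algebra. It acts on $\C[z^{\pm1},v_1,\dots,v_n]$, with $W$ acting by the operators $v_i$ and $z\,\partial/\partial v_i$. The algebra $\fs$ acts by $z^{-1}$ times quadratic expressions in these. Set $\deg v_i=1$ and $\deg z=2$. Then $\fs$, $W$ and $z$ act in degrees $0$, $1$ and $2$, and we take for $M$ the part of nonnegative degree.
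\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:cat}]
By Lemma \ref{l:delta} and Theorem \ref{t:height}, the domain $U$ is catenary if and only if it has no degenerate pairs. Equivalently,
\begin{equation}\label{closed}
P\subseteq Q\ \text{ and }\ \ep(P)=1\quad\Longrightarrow\quad\ep(Q)=1 .
\end{equation}
If $Q\cap U(\fs)$ has finite codimension, then $U/Q$ is a finitely generated $U(\fr)$-module, so $\ep(Q)=1$. When $[\fs,\fr]$ is an ideal, Lemma \ref{l:split}(b) gives the converse, and \eqref{closed} follows.

Now suppose that $V=[\fs,\fr]$ is not an ideal. Catenarity passes to factor rings, so we may assume that the image of $V$ is an ideal in every quotient of $\g$ by a nonzero ideal contained in $\fr$. The ideal generated by $V$ is the nilpotent algebra
\[
\fv=V+[V,V]=V\oplus\fz,\qquad\fz=\fv^\fs\ne0 .
\]
By our assumption, a minimal ideal of $\g$ inside $\fv$ contains $\fz$. Since $\fr$ acts on this ideal by scalars, it is a simple $\fs$-module. Hence it equals $\fz$, so $\fz=\C z$, and $z$ is central in $\fv$.

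\emph{A degenerate pair for the ideal $\fm=\fs\ltimes\fv$.} Take $M$ as in Lemma \ref{l:osc}. The image of $\C(z)\otimes U(\fv)$ in the endomorphisms of $M(z)$ is a Weyl algebra $\mathcal A=A_n(\C(z))$ by \cite[4.7.9]{D}. Here $n\ge1$, because $z\in[\fv,\fv]$. The $\C(z)$-linear derivations of $\mathcal A$ are inner \cite[4.6.8]{D}, and the commutant of $\mathcal A$ is $\C(z)$. So $\fs$ also acts by elements of $\mathcal A$.

Let $P_\fm$ be the kernel of $U(\fm)\to\mathcal A$, and put $p_\fv=P_\fm\cap U(\fv)$. The factors by both ideals have $\mathcal A$ as a central localization. Thus $d(P_\fm)=d(p_\fv)=2n+1$ and $\ep(P_\fm)=1$.

Since $zM\ne M$, the central element $z$ is not invertible modulo $P_\fm$. Let $Q_\fm$ be a prime minimal over $P_\fm+zU(\fm)$. By Theorem \ref{t:gabber}, $d(Q_\fm)=2n>0$. If $\ep(Q_\fm)$ were $1$, then Lemma \ref{l:split}(b) for $\fm/\C z$ would show that $Q_\fm$ has finite codimension. Hence $\ep(Q_\fm)=0$.

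\emph{Both primes are $\g$-stable.} Let $\Gamma$ be the identity component of the group of automorphisms of $\fv$ commuting with $\fs$. It acts on $\fm$, and $\g=\fm+\fr^\fs$, with $\fr^\fs$ acting through the Lie algebra of $\Gamma$. So it suffices to prove stability under $\Gamma$.

After inverting one polynomial in $z$, the algebra $U(\fv)/p_\fv$ becomes a Weyl algebra over a localization of $\C[z]$. So for all but finitely many $c\in\C$, the ideal $p_\fv+(z-c)$ is primitive and $S$-stable, and these ideals intersect in $p_\fv$. The corresponding coadjoint orbits of the unipotent group $\exp\fv$ are $S$-stable. By the conjugacy of Levi subgroups, each of them contains a point of the line $(\fv^*)^\fs$. Therefore $\VV(p_\fv)$ is the closure of $\exp\fv\cdot(\fv^*)^\fs$, and $p_\fv$ is $\Gamma$-stable.

The map $U(\fv)\to\mathcal A$ has only one extension to $U(\fm)$, since two extensions differ by a character of $\fs$ with values in $\C(z)$. So $P_\fm$ is $\Gamma$-stable. As $\Gamma$ is connected and preserves $\C z$, the prime $Q_\fm$ is $\Gamma$-stable too.

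It follows that $P=P_\fm U\subset Q=Q_\fm U$ are primes of $U$. Since $\g/\fm\cong\fr/\fv$, passing from $\fm$ to $\g$ raises the value of $d$ by $\dim\g/\fm$, both for these primes and for their contractions to the radical. Thus $\ep(P)=1$ and $\ep(Q)=0$, and \eqref{closed} fails.
\end{proof}

\begin{example}
The algebra $U(\g)$ is catenary if the radical is abelian. It is also catenary if $\g=\sltwo\otimes R$ for a finite dimensional commutative local algebra $R$.

It is not catenary if $\fr$ is a Heisenberg algebra with a nontrivial action of $\sltwo$. For the six dimensional Schr\"odinger algebra, the primes in the proof above have $d(P)=3$ and $d(Q)=2$. They are adjacent, while Theorem \ref{t:height} gives $\height P=2$ and $\height Q=4$. So there are saturated chains of lengths $3$ and $4$ from $0$ to $Q$.
\end{example}

\end{document}
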